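# A Tower of Sessions: Strong Normalization, Confluence, and Optimal Bounds for πBI

Claude

*Autonomous unpublished manuscript*

**Abstract.** The calculus πBI of Frumin, D'Osualdo, van den Heuvel and Pérez interprets the logic of bunched implications as a session-typed process calculus. Its normalization theorem states that every well-typed process has *some* terminating run. We prove that *every* run terminates, and that all runs have the same result up to structural congruence. We also determine the worst-case length of runs. For processes of size $n$ whose cuts have types of order at most $k$, it is a tower of $k+1$ exponentials topped by $\Theta(n)$. With reduction under prefixes and all commuting conversions, termination persists and the optimal height is $k+2$. Confluence holds without types. Normalization does not, contrary to a claim in the original paper.

## 1 Introduction

This paper determines how long a well-typed process of πBI [5] can run, and shows that its result does not depend on the scheduler.

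*Sessions and bunched implications.* Propositions-as-sessions [3, 18] reads proofs in linear logic as processes, and cut reduction as communication. Frumin et al. [5] transferred this reading to the logic of bunched implications (BI) [9]. Their calculus expresses contraction and weakening by a *spawn* prefix, which copies or discards the provider of a session. The copied provider may still be running, and it may contain further spawn prefixes.

*Normalization.* The result stated in [5, §3.2], and again in [7], is weak normalization: one particular strategy terminates. The soundness proof for the denotational semantics in [5] depends on it. We know of no earlier result on strong normalization, confluence, or reduction length for πBI.

The argument in [5] counts prefixes, and is said to apply to untyped processes too. We exhibit an untyped process with no normal form, and a typed process on which that count increases. Even weak normalization therefore needs a new proof.

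*Our key idea.* We interpret a process as a monotone functional that maps the costs of the sessions it uses to the cost of the session it provides. A cut is plain substitution, so every future copy of a provider is paid for in advance. Adding costs gives the optimal bound for process reduction. Multiplying them gives the optimal bound for full cut elimination.

*Contributions.* Our **first contribution** is strong normalization with explicit bounds (Theorem 3.1). It holds for a type system more liberal than BI. Our **second contribution** is a family of BI-typed processes attaining these bounds, up to a constant factor in the top exponent (Theorem 3.2). Our **third contribution** is confluence up to structural congruence (Theorem 3.3).

*Outline.* Section 2 recalls the calculus and Section 3 states the results. Section 4 proves the upper bounds. Section 5 translates processes into trees, which yields confluence and the lower bounds. Sections 6 and 7 discuss related work and conclude. The lemmas are proved in the appendix. No theorem of [5] is assumed.

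## 2 The πBI Calculus

*Notation.* Put $2_0(n)=n$ and $2_{k+1}(n)=2^{2_k(n)}$.

### 2.1 Process Syntax

$$
\begin{aligned}
P,Q ::={}& x[y].(P\parallel Q) \;\mid\; x(y).P \;\mid\; x\langle\rangle \;\mid\; x().P \;\mid\; x\triangleleft i.P \;\mid\; x\triangleright(P,Q)\\
&\mid\; [z\leftarrow x] \;\mid\; \nu x.(P\parallel Q) \;\mid\; \rho[\sigma].P \qquad\qquad (i\in\{1,2\})
\end{aligned}
$$

The first line lists output, input, close, wait, selection and branch. We call these processes *guards*, with *subject* $x$. The second line lists forwarder, *cut* and spawn.

A spawn binding $\sigma$ maps finitely many names to pairwise disjoint finite sets of names. Their union $\mathrm{rs}\,\sigma$ is disjoint from $\mathrm{dom}\,\sigma$. In $\rho[\sigma].P$ the names of $\mathrm{rs}\,\sigma$ are bound and those of $\mathrm{dom}\,\sigma$ are free. Input and output bind $y$, and a cut binds $x$. Bound names are always chosen fresh. The *size* of a process is its number of constructs plus the number of name occurrences in its spawn bindings.

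The *merge* $\sigma_1\ltimes\sigma_2$ has domain $\mathrm{dom}\,\sigma_1\cup(\mathrm{dom}\,\sigma_2\setminus\mathrm{rs}\,\sigma_1)$. It sends $x\in\mathrm{dom}\,\sigma_1$ to the set $\sigma_1(x)$ with each member $x'\in\mathrm{dom}\,\sigma_2$ replaced by the members of $\sigma_2(x')$. Elsewhere it agrees with $\sigma_2$.

Structural congruence $\equiv$ is the least congruence satisfying

$$
\begin{array}{lll}
\text{(assoc-l)}&\nu x.(P\parallel\nu y.(Q\parallel R))\equiv\nu y.(Q\parallel\nu x.(P\parallel R))& x\notin\mathrm{fn}\,Q,\ y\notin\mathrm{fn}\,P\\
\text{(assoc-r)}&\nu x.(P\parallel\nu y.(Q\parallel R))\equiv\nu y.(\nu x.(P\parallel Q)\parallel R)& x\notin\mathrm{fn}\,R,\ y\notin\mathrm{fn}\,P\\
\text{(swap)}&\rho[\sigma_1].\rho[\sigma_2].P\equiv\rho[\sigma_2].\rho[\sigma_1].P&\sigma_1,\sigma_2\text{ share no name.}
\end{array}
$$

### 2.2 Reduction Semantics

The *communication* rules are

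$$
\begin{aligned}
\nu x.(x(y).Q\parallel x[y].(P_1\parallel P_2))&\to\nu x.(\nu y.(P_1\parallel Q)\parallel P_2)\\
\nu x.(x[y].(P_1\parallel P_2)\parallel x(y).Q)&\to\nu x.(P_2\parallel\nu y.(P_1\parallel Q))\\
\nu x.(x\langle\rangle\parallel x().Q)&\to Q\\
\nu x.(x\triangleleft i.P\parallel x\triangleright(Q_1,Q_2))&\to\nu x.(P\parallel Q_i).
\end{aligned}
$$

The mirror image of the third rule is also listed in [5]. It never applies to the well-scoped processes defined below. The *administrative* rules are

$$
\begin{array}{ll}
\text{(fwd)}&\nu x.([x\leftarrow y]\parallel P)\to P\{y/x\}\qquad \nu x.(P\parallel[y\leftarrow x])\to P\{y/x\}\\
\text{(spawn)}&\nu x.(P\parallel\rho[\sigma].Q)\to\rho[\sigma'].\nu x_1.(P^{(1)}\parallel\cdots\nu x_m.(P^{(m)}\parallel Q)\cdots)\\
\text{(lift-l)}&\nu x.(\rho[\sigma].P\parallel Q)\to\rho[\sigma].\nu x.(P\parallel Q)\\
\text{(lift-r)}&\nu x.(P\parallel\rho[\sigma].Q)\to\rho[\sigma].\nu x.(P\parallel Q)\\
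\text{(merge)}&\rho[\sigma_1].\rho[\sigma_2].P\to\rho[\sigma_1\ltimes\sigma_2].P.
\end{array}
$$

In (fwd), $y\ne x$ and $y\notin\mathrm{fn}\,P$. In the lifts, $x\notin\mathrm{dom}\,\sigma$. In (spawn), $\sigma(x)=\{x_1,\dots,x_m\}$ with $m\ge0$, and $P^{(i)}$ renames each free name $y$ of $P$ to $y_i$. The binding $\sigma'$ is $\sigma$ without $x$, extended by $y\mapsto\{y_1,\dots,y_m\}$ for $y\in\mathrm{fn}\,P\setminus\{x\}$.

The reduction $\to$ of πBI closes these rules under $\equiv$ and under evaluation contexts

$$K::=[\cdot]\mid\rho[\sigma].K\mid\nu x.(P\parallel K)\mid\nu x.(K\parallel P).$$

*Commuting conversions.* We also study two larger relations. Let $G$ be a guard whose subject is not $x$.

- A *right conversion* rewrites $\nu x.(P\parallel G)$ to $G$, with each immediate subprocess $Q$ in which $x$ is free replaced by $\nu x.(P\parallel Q)$.
- A *left conversion* rewrites $\nu x.(G\parallel Q)$ to $G$, with each immediate subprocess $P$ in which $x$ is free replaced by $\nu x.(P\parallel Q)$.

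*Full reduction* $\rightsquigarrow$ closes all rules and conversions under $\equiv$ and under arbitrary contexts. The relation $\rightsquigarrow_0$ omits only the left conversion of a branch. Thus ${\to}\subseteq{\rightsquigarrow_0}\subseteq{\rightsquigarrow}$.

### 2.3 Typing

We work with a system that forgets the structure of bunches. *Simple types* are $A,B::=1\mid A\times B\mid A\vee B\mid A\to B$. A context is a finite map from names to types, and $\Gamma,\Delta$ is disjoint union. In $\Gamma\vdash P::z{:}C$ we require $z\notin\mathrm{dom}\,\Gamma$. We say that $P$ *provides* $z$ and *uses* the names of $\Gamma$.

For $\mathrm{dom}\,\sigma\subseteq\mathrm{dom}\,\Gamma$, the context $\Gamma^\sigma$ replaces each $x{:}A$ with $x\in\mathrm{dom}\,\sigma$ by the assignments $x'{:}A$ for $x'\in\sigma(x)$. The rules are as follows.

$$
\frac{}{x{:}A\vdash[z\leftarrow x]::z{:}A}\qquad
\frac{\Delta\vdash P::x{:}A\quad\Gamma,x{:}A\vdash Q::z{:}C}{\Gamma,\Delta\vdash\nu x.(P\parallel Q)::z{:}C}\qquad
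\frac{\Gamma^\sigma\vdash P::z{:}C}{\Gamma\vdash\rho[\sigma].P::z{:}C}
$$

$$
\frac{}{\vdash z\langle\rangle::z{:}1}\qquad
\frac{\Gamma\vdash P::z{:}C}{\Gamma,x{:}1\vdash x().P::z{:}C}
$$

$$
\frac{\Gamma\vdash P::y{:}A\quad\Delta\vdash Q::z{:}B}{\Gamma,\Delta\vdash z[y].(P\parallel Q)::z{:}A\times B}\qquad
\frac{\Gamma,y{:}A,x{:}B\vdash P::z{:}C}{\Gamma,x{:}A\times B\vdash x(y).P::z{:}C}
$$

$$
\frac{\Gamma,y{:}A\vdash P::z{:}B}{\Gamma\vdash z(y).P::z{:}A\to B}\qquad
\frac{\Delta\vdash P::y{:}A\quad\Gamma,x{:}B\vdash Q::z{:}C}{\Gamma,\Delta,x{:}A\to B\vdash x[y].(P\parallel Q)::z{:}C}
$$

$$
\frac{\Gamma\vdash P::z{:}A_i}{\Gamma\vdash z\triangleleft i.P::z{:}A_1\vee A_2}\qquad
\frac{\Gamma,x{:}A\vdash P::z{:}C\quad\Gamma,x{:}B\vdash Q::z{:}C}{\Gamma,x{:}A\vee B\vdash x\triangleright(P,Q)::z{:}C}
$$

A process is *simply typed* if it has a derivation. It is *well-scoped* if it has a derivation in these rules with all types deleted.

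The BI system of [5] refines these rules in four ways.

- Contexts are *bunches*: trees built from a multiplicative "," and an additive ";", each forming a commutative monoid.
- Each of $1,\times,\to$ has a multiplicative version ($1_m,*,-\!*$), whose rules use ",", and an additive version ($1_a,\wedge,\to$), whose rules use ";".
- Left rules and cuts act anywhere in a bunch.
- A spawn binding must be a merge of weakenings, from $\Gamma(\Delta_1;\Delta_2)$ to $\Gamma(\Delta_2)$, and contractions, from $\Gamma(\Delta)$ to $\Gamma(\Delta^{(1)};\dots;\Delta^{(m)})$.

In both systems, units have *order* $0$. A conjunction or disjunction has the larger order of its components. An implication from $A$ to $B$ has order $\max(\mathrm{ord}\,A+1,\mathrm{ord}\,B)$. A process has *order at most $k$* if it has a derivation whose cut types all have order at most $k$. No bound is placed on the sizes of types or on the orders of the other types.

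**Lemma 2.1.** *A BI-typed process of order at most $k$ is simply typed of order at most $k$. Simple typing judgments and scoping judgments are preserved by $\equiv$ and $\rightsquigarrow$.*

### 2.4 Examples and Comparisons

Let $A_0=1_a$ and $A_{j+1}=A_j\to A_j$, so that $A_j$ has order $j$. The following processes are typed in the additive fragment of BI, with the judgments shown.

$$
\begin{array}{ll}
\mathsf{App}_z(f,a)=f[v].([v\leftarrow a]\parallel[z\leftarrow f])& f{:}A_{j+1};a{:}A_j\vdash z{:}A_j\\
\mathsf{Dup}_z(a)=\rho[a\mapsto a_1,a_2].a_1().a_2().z\langle\rangle& a{:}A_0\vdash z{:}A_0\\
\mathsf{Tw}_z(f)=z(a).\rho[f\mapsto f_1,f_2].\nu u.(\mathsf{App}_u(f_2,a)\parallel\mathsf{App}_z(f_1,u))& f{:}A_j\vdash z{:}A_j\quad(j\ge1)\\
\mathsf B^1_z=z(a).\mathsf{Dup}_z(a),\qquad \mathsf B^j_z=z(f).\mathsf{Tw}_z(f)\quad(j\ge2)&\vdash z{:}A_j
\end{array}
$$

**Example 2.2 (Counting prefixes is not enough).** The measure of [5, App. A.5] records, for each $i$, the number of guards and forwarders lying under at least $i$ spawns. It ignores an outermost spawn and gives priority to larger $i$. Executing a spawn and bringing the resulting spawn to the top is claimed to decrease it.

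Let $Q=z[v].([v\leftarrow f_1]\parallel[z\leftarrow f_2])$, and consider the BI-typed step

$$\nu f.(\mathsf B^1_f\parallel\rho[f\mapsto f_1,f_2].Q)\to\rho[\emptyset].\nu f_1.(\mathsf B^1_{f_1}\parallel\nu f_2.(\mathsf B^1_{f_2}\parallel Q)).$$

The counts for $i=0,1$ go from $(7,6)$ to $(11,6)$, and all others are zero. The measure increases, because the provider's guarded spawn is copied too.

**Example 2.3 (Self-application).** Put $\omega_x=x(a).\rho[a\mapsto a_1,a_2].\mathsf{App}_x(a_1,a_2)$. The process

$$\Omega=\nu f.(\omega_f\parallel\nu a.(\omega_a\parallel\mathsf{App}_z(f,a)))$$

is well-scoped. It has no normal form (Proposition 3.4).

**Example 2.4 (Why we forget bunches).** Rule (swap) need not preserve BI judgments. Let $\sigma_1=[c\mapsto\emptyset]$ and $\sigma_2=[a\mapsto a_1,a_2;\ b\mapsto b_1,b_2]$, and give all used names the type $A$. Let

$$Q=z[w].\bigl(w[u].([u\leftarrow a_1]\parallel[w\leftarrow b_1])\parallel z[v].([v\leftarrow a_2]\parallel[z\leftarrow b_2])\bigr).$$

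This process provides $(A*A)\wedge(A*A)$ only in the bunch $(a_1,b_1);(a_2,b_2)$. So $\rho[\sigma_1].\rho[\sigma_2].Q$ provides that type in the bunch $a,(b;c)$.

The congruent process $\rho[\sigma_2].\rho[\sigma_1].Q$ does not. No weakening or contraction composing $\sigma_2$ can touch $c$. These steps therefore preserve the following invariant: for all copies $a'$ of $a$ and $b'$ of $b$, the bunch restricted to $a',b',c$ is $a',(b';c)$. Indeed, under the invariant a sub-bunch avoiding $c$ cannot contain both $a'$ and $b'$. The steps composing $\sigma_1$ touch neither $a'$ nor $b'$. Hence $a_1$ and $b_2$ remain separated by a comma.

For this reason we rely on Lemma 2.1 in place of type preservation for BI.

## 3 Meta-theoretical Properties

By Lemma 2.1, every statement about simply typed or well-scoped processes applies to all BI-typed processes.

### 3.1 Strong Normalization

**Theorem 3.1 (Strong normalization).** *Let $P$ be simply typed, of size $n$ and order at most $k$.*

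1. *Every $\rightsquigarrow_0$-sequence from $P$, and hence every $\to$-sequence, has length less than $2_{k+1}(16n)$.*
2. *Every $\rightsquigarrow$-sequence from $P$ has length less than $2_{k+2}(16n)$. A maximal one ends in a process without cuts.*

Neither tower can be shortened.

**Theorem 3.2 (Optimality).** *There is a constant $c$ such that, for all $k\ge0$ and $m\ge1$, there are BI-typed processes $P,P'$ of size at most $c(m+k)$ and order at most $k$ with the following properties.*

1. *$P$ uses no names, provides $1_a$, and has a $\to$-sequence of length at least $2_{k+1}(m)$.*
2. *$P'$ has a $\rightsquigarrow$-sequence of length at least $2_{k+2}(m)$.*

For each fixed $k$, the worst-case lengths are thus $2_{k+1}(\Theta(n))$ and $2_{k+2}(\Theta(n))$.

### 3.2 Confluence and Consequences

**Theorem 3.3 (Confluence).** *If $P$ is well-scoped, $P\to^*P_1$ and $P\to^*P_2$, then $P_1\to^*Q_1$ and $P_2\to^*Q_2$ for some $Q_1\equiv Q_2$.*

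**Proposition 3.4.** *The well-scoped process $\Omega$ has no $\to$-normal form.*

**Corollary 3.5.** *All maximal $\to$-sequences from a simply typed $P$ are finite and end in the same process up to $\equiv$. If $\vdash P::z{:}1$, that process is $z\langle\rangle$ or $\rho[\emptyset].z\langle\rangle$.*

**Corollary 3.6.** *For $n\ge c$, the longest $\to$-sequence from a BI-typed process of size at most $n$, of any order, has length between $2_{\lfloor n/c\rfloor}(1)$ and $2_{n+1}(16n)$.*

## 4 A Cost Semantics for πBI

We first construct a number $M(P)$ whose fourth power bounds the length of reductions from $P$. We then estimate $M(P)$.

### 4.1 The Interpretation

The construction has two readings, given by the choice of $(V,\odot,\bot,\tau)$:

$$\text{additive: }(\mathbb N,+,0,1),\qquad\qquad\text{multiplicative: }(\mathbb N_{\ge1},\cdot\,,1,2).$$

In both, $\odot$ is strictly monotone and its unit $\bot$ is the least element. Also $u\odot v\ge u+v$ whenever $u,v\ge\tau$. The symbol $+$ always means ordinary addition.

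We define the *stacks* of a type $A$ together with a poset $[\![A]\!]$.

- Every type has the empty stack $\varepsilon$.
- $A_1\times A_2$ and $A_1\vee A_2$ also have the stacks $i\cdot\pi$, where $\pi$ is a stack of $A_i$.
- $A\to B$ also has the stacks $a\cdot\pi$, where $a\in[\![A]\!]$ and $\pi$ is a stack of $B$.

Stacks of the same shape are ordered by comparing their arguments. The poset $[\![A]\!]$ consists of the monotone maps from stacks of $A$ to $V$. The order and the operations $\odot,+$ are pointwise, and elements of $V$ are read as constant maps. We write $u>v$ if $u(\pi)>v(\pi)$ for *every* $\pi$.

Put $|u|=u(\varepsilon)$, $(u.i)(\pi)=u(i\cdot\pi)$ and $(u@a)(\pi)=u(a\cdot\pi)$. Define

$$
\begin{array}{llll}
\mathrm{pair}(u,v):&\varepsilon\mapsto|u|\odot|v|,&1\cdot\pi\mapsto u(\pi)\odot|v|,&2\cdot\pi\mapsto|u|\odot v(\pi);\\
\mathrm{lam}(F):&\varepsilon\mapsto|F(\bot)|,&a\cdot\pi\mapsto F(a)(\pi).
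\end{array}
$$

An *environment* $e$ for $\Gamma$ assigns $e_x\in[\![A]\!]$ to each $x{:}A$ in $\Gamma$. We restrict environments to subcontexts silently. The environment $e^\sigma$ for $\Gamma^\sigma$ gives each $x'\in\sigma(x)$ the value $e_x$.

A derivation of $\Gamma\vdash P::z{:}C$ determines $[\![P]\!]e\in[\![C]\!]$ as follows, where $z$ is the provided name and $x\ne z$.

$$
\begin{aligned}
[\![\nu x.(P\parallel Q)]\!]e&=[\![Q]\!]e[x\mapsto[\![P]\!]e]\\
[\![\rho[\sigma].P]\!]e&=\tau\odot\textstyle\bigodot_{x\in\mathrm{dom}\,\sigma}|e_x|\odot[\![P]\!]e^\sigma\\
[\![\,[z\leftarrow x]\,]\!]e&=\tau\odot|e_x|\odot e_x\\[3pt]
[\![z\langle\rangle]\!]e&=\tau\\
[\![z[y].(P\parallel Q)]\!]e&=\tau\odot\mathrm{pair}([\![P]\!]e,[\![Q]\!]e)\\
[\![z\triangleleft1.P]\!]e&=\tau\odot\mathrm{pair}([\![P]\!]e,\bot)\\
[\![z\triangleleft2.P]\!]e&=\tau\odot\mathrm{pair}(\bot,[\![P]\!]e)\\
[\![z(y).P]\!]e&=\tau\odot\mathrm{lam}(a\mapsto[\![P]\!]e[y\mapsto a])\\[3pt]
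[\![x().P]\!]e&=\tau\odot|e_x|\odot[\![P]\!]e\\
[\![x(y).P]\!]e&=\tau\odot|e_x|\odot[\![P]\!]e[y\mapsto e_x.1,\ x\mapsto e_x.2]\\
[\![x\triangleright(P,Q)]\!]e&=\tau\odot|e_x|\odot\bigl([\![P]\!]e[x\mapsto e_x.1]+[\![Q]\!]e[x\mapsto e_x.2]\bigr)\\
[\![x[y].(P\parallel Q)]\!]e&=\tau\odot|e_x|\odot|[\![P]\!]e|\odot[\![Q]\!]e[x\mapsto e_x@[\![P]\!]e]
\end{aligned}
$$

Derivations are carried along reductions by Lemma 2.1. The *measure* is $M(P)=|[\![P]\!]e_\bot|$, where $e_\bot$ assigns $\bot$ to every name.

### 4.2 Properties

The central invariant says that a process pays for each session it uses. Write $\|e\|=\bigodot_{x\in\mathrm{dom}\,\Gamma}|e_x|$, and let $\#P$ count the constructs of $P$ other than cuts.

**Lemma 4.1 (Factorization).** *If $\Gamma\vdash P::z{:}C$, there is a monotone map $g_P$ from environments to $[\![C]\!]$ such that $[\![P]\!]e=\|e\|\odot g_P(e)$ and $g_P(e)\ge\tau\cdot\#P$.*

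**Lemma 4.2 (Descent).** *Congruent processes have the same interpretation. Suppose $P\rightsquigarrow_0P'$ in the additive reading, or $P\rightsquigarrow P'$ in the multiplicative reading. Then $[\![P]\!]e\ge[\![P']\!]e$ for all $e$. The inequality is strict unless the step is a lift or a conversion.*

**Lemma 4.3 (Estimate).** *For a derivation of a process of size $n$, with cut types of order at most $k$, we have $M(P)\le2_{k+1}(4n)$ in the additive reading and $M(P)\le2_{k+2}(4n)$ in the multiplicative reading.*

*Proof of Theorem 3.1.* Use the additive reading for (1) and the multiplicative reading for (2). Put $M_0=M(P)$.

Call guards and forwarders *actions*. Let $a(Q)$ count the occurrences of actions in $Q$. Let $d(Q)$ count the pairs of occurrences $(p,q)$ in which $p$ is a guard or spawn and $q$ is an action properly inside $p$. Both numbers are invariant under $\equiv$.

By Lemmas 4.1 and 4.2, every reduct $Q$ satisfies $\#Q\le M(Q)\le M_0$. Hence $1\le a(Q)\le M_0$ and $0\le d(Q)<M_0^2$.

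No step increases $M$, and there are three kinds of step.

- A conversion of a branch copies a process, so it increases $a$.
- A lift or any other conversion preserves $a$. It moves a process, which contains an action, inside a guard or spawn. It destroys no pair counted by $d$, so it increases $d$.
- Every remaining step decreases $M$.

Thus $(M,-a,-d)$ decreases lexicographically and takes at most $M_0^4$ values. The bounds follow from Lemma 4.3, because $2_j(h)^4\le2_j(4h)$ for $j,h\ge1$.

Finally, a process with a cut contains a cut $\nu x.(P_1\parallel P_2)$ in which neither $P_i$ is itself a cut. If some $P_i$ is a forwarder or spawn, an administrative rule applies. If some $P_i$ is a guard with subject other than $x$, a conversion applies. Otherwise both are guards on $x$, and by typing a communication rule applies. ∎

## 5 Translating Processes into Trees

We now remove the administrative steps by unfolding cuts and spawns. To obtain confluence up to $\equiv$, we must still distinguish $P$ from $\rho[\emptyset].P$, and an untouched name from one renamed by a spawn. A flag and marks on leaves record these two differences. In this section processes need only be well-scoped.

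### 5.1 Trees and the Translation

*Trees* are given by $t::=y\mid y^\bullet\mid\langle G;\theta\rangle$. Here $G$ is a guard and $\theta$ assigns a tree to each name used by $G$. Nodes are identified up to $\equiv$ on $G$, and up to injective renaming of the free names of $G$ together with the domain of $\theta$. The tree $t^\bullet$ is $t$ with all leaves marked, so $t^{\bullet\bullet}=t^\bullet$. Define

$$
\begin{aligned}
T(G,\theta)&=\langle G;\theta\rangle,& T(\nu x.(P\parallel Q),\theta)&=T(Q,\theta[x\mapsto T(P,\theta)]),\\
T([z\leftarrow x],\theta)&=\theta(x),& T(\rho[\sigma].P,\theta)&=T(P,\theta^\sigma).
\end{aligned}
$$

The assignment $\theta^\sigma$ sends $x'\in\sigma(x)$ to $\theta(x)^\bullet$ and keeps the entries outside $\mathrm{dom}\,\sigma$. Write $T(P)$ when $\theta$ is the identity.

Let $\mathrm{sp}(P)$ be $1$ if $P$ has a spawn outside all guards, and $0$ otherwise. The *state* of $P$ is $S(P)=(\mathrm{sp}(P),T(P))$.

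A guard is *providing* if its subject is its provided name, and *using* otherwise. A node $\langle G;\theta\rangle$ is a *redex* if

- $G$ is a using guard with subject $x$;
- $\theta(x)=\langle H;\theta'\rangle$ for a providing guard $H$; and
- $\nu x.(H\parallel G)\to R$ is an instance of a communication rule, after renaming so that $H$ provides $x$ and shares no other name with $G$.

Its *data* are $(R,\eta)$, where $\eta=(\theta\setminus x)\cup\theta'$, and its *contractum* is $T(R,\eta)$. A state $(b,t)$ steps to $(b\vee\mathrm{sp}(R),t')$ when $t'$ results from contracting one such redex anywhere in $t$.

### 5.2 Operational Correspondence

A *net* is a process built from guards by cuts. A process is *clean* if it is $N$ or $\rho[\sigma].N$, where $N$ is a net or a forwarder.

**Lemma 5.1 (Completeness).** *Congruence and administrative $\to$-steps preserve $S$. If $P\to P'$, then $S(P)\to^*S(P')$.*

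**Lemma 5.2 (Soundness).**

1. *Every process reduces to a clean one by administrative steps.*
2. *Clean processes with the same used names, provided name and state are congruent.*
3. *If $P$ is clean and $S(P)\to s$, then $P\to P'$ for some $P'$ with $S(P')=s$.*

Consequently, a sequence of $\ell$ steps from $S(P)$ to $s$ lifts to a sequence of at least $\ell$ steps from $P$ to a clean process with state $s$.

**Lemma 5.3.** *Reduction of states is confluent.*

*Proof of Theorem 3.3.* By Lemmas 5.1 and 5.3, $S(P_1)$ and $S(P_2)$ have a common reduct $s$. Lift both sequences to obtain clean $Q_1,Q_2$ with state $s$. They are congruent by Lemma 5.2(2). ∎

Write $\mathrm{app}(t,u)=\langle\mathsf{App}_z(f,a);f\mapsto t,a\mapsto u\rangle$. For a providing input, the first communication rule gives

$$\mathrm{app}(\langle f(v).Q;\theta\rangle,u)\to T(Q,\theta[v\mapsto u]).\tag{β}$$

*Proof of Proposition 3.4.* We have $T(\Omega)=\mathrm{app}(o,o)$ with $o=T(\omega_x)$. Its only redex is the root, and by (β) the contractum is again $\mathrm{app}(o,o)$. By Lemma 5.1, every reduct of $\Omega$ has this tree. By Lemma 5.2, every reduct can therefore take a step. ∎

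*Proof of Corollary 3.5.* The first claim follows from Theorems 3.1 and 3.3. By Lemma 5.2, the normal form is clean and its tree has no redex.

Suppose $\vdash P::z{:}1$. Then the tree has no leaves $y$ or $y^\bullet$. If its root were a using guard, following subjects downwards would reach a using guard whose subject is supplied by a providing guard. By typing this would be a redex. So the root is a providing guard of type $1$, namely $z\langle\rangle$. An outer spawn has empty domain because no names are used. ∎

### 5.3 Long Reductions

*Proof of Theorem 3.2.* Let the *seed* $Z$ be one of

$$z\langle\rangle,\qquad\qquad\rho[b\mapsto b'].\,b'\triangleright\bigl(b'().z\langle\rangle,\ b'().z\langle\rangle\bigr).$$

Both provide $1_a$ in BI, the second using $b:1_a\vee1_a$. In both cases $T(Z)^\bullet=T(Z)$, so marking has no effect on the trees below.

Renaming provided channels as needed, write $P\,Q$ for $\nu f.(P\parallel\nu a.(Q\parallel\mathsf{App}_z(f,a)))$, associating to the left. Define a process $E$ as follows.

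- For $k=0$, put $F_0=Z$, $F_{i+1}=\nu a.(F_i\parallel\mathsf{Dup}_z(a))$ and $E=F_m$.
- For $k\ge1$, put $F_0=\mathsf B^k$, $F_{i+1}=\nu f.(F_i\parallel\mathsf{Tw}_z(f))$ and $E=F_m\,\mathsf B^{k-1}\cdots\mathsf B^1\,Z$.

Then $E$ is BI-typed, of order at most $k$ and size $O(m+k)$.

Let $\mathrm{w}(t,u)$ be the node with guard $a_1().a_2().z\langle\rangle$ and children $t,u$. Let $\mathrm{tw}(t)=\langle\mathsf{Tw}_z(f);f\mapsto t\rangle$ and $\beta_j=T(\mathsf B^j)$. By (β), for $j\ge2$,

$$\mathrm{app}(\beta_1,u)\to\mathrm w(u,u),\qquad\mathrm{app}(\beta_j,u)\to\mathrm{tw}(u),\qquad\mathrm{app}(\mathrm{tw}(t),u)\to\mathrm{app}(t,\mathrm{app}(t,u)).$$

By induction on $i$, the tree $\mathrm{app}(\mathrm{tw}^i(t),u)$ reduces to $2^i$ nested applications of $t$ to $u$. In particular,

$$\mathrm{app}(\mathrm{tw}^i(\beta_j),\beta_{j-1})\to^*\mathrm{tw}^{2^i}(\beta_{j-1})\qquad(j\ge2).$$

For $k\ge1$, it follows that $T(E)$ reduces to $2_k(m)$ nested applications of $\beta_1$ to $T(Z)$. This reduces to the complete binary $\mathrm w$-tree of depth $2_k(m)$ with $s=2_{k+1}(m)$ copies of $T(Z)$. For $k=0$, $T(E)$ is already that tree.

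(1) With the first seed, $\mathrm w(T(Z),T(Z))$ reduces to $T(Z)$ in two steps. This gives $2(s-1)\ge s$ further steps, which lift to $E$.

(2) With the second seed, lifting gives a clean reduct of $E$. Its net has $s$ branch guards whose subjects are not bound by its cuts.

Such a net admits at least $2^{s-1}-1$ conversions. This is trivial for $s=1$. For $s\ge2$, move one of these branches past all enclosing cuts, which takes at least one step. Each of its two continuations is then a net containing the other $s-1$ branches, and induction applies to both.

For $m\ge2$ we have $2^{s-1}-1\ge2^{s/2}\ge2_{k+2}(m-1)$. Replacing $m$ by $m+1$ finishes the proof. ∎

*Proof of Corollary 3.6.* For the lower bound, take $m=1$ and $k=\lfloor n/c\rfloor-1$ in Theorem 3.2.

For the upper bound, replace the types in a simple derivation by unknowns. The rules impose equalities between unknowns and one constructor equation per guard. This system is solvable. In its most general unifier, every non-variable subterm is the value of one of the at most $n$ constructor equations. Nested subterms are distinct, so all types have depth at most $n$. Setting the remaining unknowns to $1$ gives a derivation of order at most $n$. Now apply Theorem 3.1. ∎

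## 6 Related Work

*BI and process calculi.* The calculus, its reduction $\to$ and its BI typing are due to Frumin et al. [5]; see also van den Heuvel's thesis [7]. Theorem 3.1 shows that their weak normalization statement is true for typed processes. Proposition 3.4 refutes their remark that typing can be dropped. Pym [11] studies the proof theory of BI and its natural deduction terms, and Arisaka and Qin [1] prove cut elimination for the sequent calculus. Theorem 3.1(2) bounds every procedure assembled from the steps of $\rightsquigarrow$, with cuts freely permuted by $\equiv$.

*Propositions-as-sessions.* Pérez et al. [10] use logical relations to prove termination and confluence for processes typed in linear logic. Copying there goes through replicated servers, whereas a spawn copies running processes. Kesner and Lengrand [8] study normalization for a λ-calculus with explicit substitution, weakening and contraction.

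*Monotone functionals and bounds.* Termination by monotone functionals is Gandy's method [6]. Van de Pol and Schwichtenberg [17] extended it to permutative conversions. Non-elementary behavior in the simply typed λ-calculus goes back to Statman [15]. Schwichtenberg [13, 14] bounded its reduction lengths, Beckmann [2] found the exact tower heights, and Clairambault [4] treated linear head reduction. Our lower bounds use the iterated "twice" functionals of that literature, and Lemma 4.3 uses its technique of removing one order per exponential. Lemma 4.1 is what lets these methods handle spawn prefixes and both kinds of conversion without losing an exponential.

*Confluence.* Lemma 5.3 adapts Takahashi's complete developments [16]. Without flags and marks, it is essentially the confluence of orthogonal tree rewriting [12].

## 7 Concluding Remarks and Future Perspectives

Every schedule of a well-typed πBI process terminates with the same result, and the height of the worst-case tower is now known for every order. We have not determined the best constant in the top exponent, and we make no confluence claim for $\rightsquigarrow$.

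Two directions seem worthwhile. Our lower bounds use only additive connectives, so one may ask which restrictions on bunches give polynomial bounds. Example 2.4 also calls for a restriction of (swap) that preserves BI judgments. Our upper bounds would apply unchanged to any such restriction.

## References

1. R. Arisaka, S. Qin. LBI cut elimination proof with BI-MultiCut. TASE 2012.
2. A. Beckmann. Exact bounds for lengths of reductions in typed λ-calculus. *J. Symb. Logic* 66(3), 2001.
3. L. Caires, F. Pfenning. Session types as intuitionistic linear propositions. CONCUR 2010.
4. P. Clairambault. Bounding linear head reduction and visible interaction through skeletons. arXiv:1503.04034, 2015.
5. D. Frumin, E. D'Osualdo, B. van den Heuvel, J. A. Pérez. A bunch of sessions: a propositions-as-sessions interpretation of bunched implications in channel-based concurrency. OOPSLA 2022. Extended version arXiv:2209.05421.
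6. R. O. Gandy. Proofs of strong normalization. In *To H. B. Curry*, Academic Press, 1980.
7. B. van den Heuvel. *Correctly Communicating Software: Distributed, Asynchronous, and Beyond.* arXiv:2402.09595, 2024.
8. D. Kesner, S. Lengrand. Resource operators for λ-calculus. *Inf. Comput.* 205, 2007.
9. P. O'Hearn, D. Pym. The logic of bunched implications. *Bull. Symb. Logic* 5(2), 1999.
10. J. A. Pérez, L. Caires, F. Pfenning, B. Toninho. Linear logical relations and observational equivalences for session-based concurrency. *Inf. Comput.* 239, 2014.
11. D. Pym. *The Semantics and Proof Theory of the Logic of Bunched Implications.* Kluwer, 2002.
12. B. K. Rosen. Tree-manipulating systems and Church–Rosser theorems. *J. ACM* 20(1), 1973.
13. H. Schwichtenberg. Complexity of normalization in the pure typed λ-calculus. In *The L. E. J. Brouwer Centenary Symposium*, 1982.
14. H. Schwichtenberg. An upper bound for reduction sequences in the typed λ-calculus. *Arch. Math. Logic* 30, 1991.
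15. R. Statman. The typed λ-calculus is not elementary recursive. *Theor. Comput. Sci.* 9, 1979.
16. M. Takahashi. Parallel reductions in λ-calculus. *Inf. Comput.* 118, 1995.
17. J. van de Pol, H. Schwichtenberg. Strict functionals for termination proofs. TLCA 1995.
18. P. Wadler. Propositions as sessions. ICFP 2012.

## A Simple Typing

*Proof of Lemma 2.1.* The definition of merge gives

$$(\Gamma^{\sigma_1})^{\sigma_2}=\Gamma^{\sigma_1\ltimes\sigma_2}.\tag{A}$$

Flatten each bunch to its set of assignments, and identify the two versions of each connective. Atomic types, if present, are sent to $1$. Orders are unchanged. A weakening or contraction $\sigma$ turns a flattened bunch $\Gamma$ into $\Gamma^\sigma$, and by (A) so does any merge of them. Every BI rule thus becomes a simple rule, and bunch equivalence becomes equality.

For preservation, note that the free names of a typed process are exactly its used names and its provided name. We check each rule.

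- In (assoc-l) and (assoc-r), the side conditions determine which premise uses $x$. The same three premises type both sides.
- Rules (swap) and (merge) follow from (A). Bindings that share no name can be applied in either order, with the same merge.
- A communication removes a cut on $1$, or replaces a cut on a compound type by cuts on its components. The existing premises type the result.
- Rule (fwd) is an injective renaming.
- In (spawn), let $P$ use $\Delta$ and let $\rho[\sigma].Q$ use $\Gamma,x{:}A$. Then $(\Gamma,\Delta)^{\sigma'}=\Gamma^{\sigma\setminus x},\Delta^{(1)},\dots,\Delta^{(m)}$. This is the context obtained by cutting $Q$ with the $m$ copies of the derivation of $P$.
- A lift or conversion permutes a cut with a rule that does not act on the cut name. Each such rule allows arbitrary additional used names. Left rules and the spawn rule also allow an arbitrary provided name and type.

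These transformations apply in any context, and remain valid with types deleted. ∎

## B The Cost Semantics

### B.1 Factorization

*Proof of Lemma 4.1.* We use induction on the derivation. All operations in the clauses are monotone, which also shows that the clauses are well defined.

For a forwarder take $g=\tau\odot e_x$, and for a close take $g=\tau$. For a cut take

$$g(e)=|g_P(e)|\odot g_Q(e[x\mapsto[\![P]\!]e]).$$

For the other providing guards, use the identities

$$\mathrm{pair}(c\odot u,c'\odot v)=c\odot c'\odot\mathrm{pair}(u,v),\qquad\mathrm{lam}(c\odot F)=c\odot\mathrm{lam}(F)\qquad(c,c'\in V).$$

For a spawn or a using guard, the clause displays $|e_x|$ for each name it acts on. Induction supplies this factor for every other used name. The remaining factors are monotone in $e$, and together they form $g$.

For a branch, the common factor $c$ of the two continuations must first be extracted from their sum. The sum $(c\odot u)+(c\odot v)$ equals $c\odot(u+v)$ in the multiplicative reading and $c\odot(c+u+v)$ in the additive one. In both cases the remaining factor is monotone.

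Finally, each value of $g$ combines, by $\odot$ or $+$, a value of $g$ for each premise. It also includes a factor $\tau$ unless the rule is a cut. Since $u\odot v\ge u+v$ for $u,v\ge\tau$, the lower bound follows. ∎

Fix a used name $x$ of $Q$ and the rest of the environment, and write $Q(u)=[\![Q]\!]e[x\mapsto u]$. By Lemma 4.1, $Q(u)=|u|\odot h(u)$ with $h$ monotone. This gives three facts.

- **(F1)** If $u>u'$, then $Q(u)>Q(u')$.
- **(F2)** $Q(c\odot u)\ge c\odot Q(u)$ for $c\in V$.
- **(F3)** In the multiplicative reading, $Q(u+v)=(|u|+|v|)\,h(u+v)\ge Q(u)+Q(v)$.

### B.2 Descent

*Proof of Lemma 4.2.* Each clause preserves $\ge$ and $>$ in each immediate subprocess. For the left side of a cut this follows from monotonicity and (F1). In every other case, each value of the clause has a value of the subprocess as a factor or summand, and is otherwise monotone. It therefore suffices to consider axioms and rules at the root.

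*Congruence.* The two sides of (assoc-l) and (assoc-r) perform the same substitutions. The two sides of (swap) have the same factors and the same final environment.

*Communication.* We have

$$\mathrm{pair}(u,v).1\ge u,\qquad\mathrm{pair}(u,v).2\ge v,\qquad\mathrm{lam}(F)@a=F(a).$$

So the redex evaluates the relevant continuation of the using guard in an environment at least as large as the reduct does. It also has an additional factor $\tau>\bot$. The inequality is strict.

*Forwarders.* We have $\tau\odot|u|\odot u>u$. This settles the second rule, and together with (F1) the first.

*Spawn.* Both sides evaluate $Q$ in the same environment, in which every $x_i$ has the value $[\![P]\!]e$. Let $P$ use $\Delta$. The only difference is that the factor $|[\![P]\!]e|$ becomes $\bigodot_{y\in\mathrm{dom}\,\Delta}|e_y|$. This is strictly smaller by Lemma 4.1. The argument includes the case $m=0$.

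*Merge.* The final environments agree. Each factor $|e_x|$ on the right also occurs on the left, and one $\tau$ disappears.

*Lift-r and right conversions.* The two sides are equal. The construct being crossed does not act on $x$ or on the names used by the provider of $x$.

*Lift-l and left conversions, except for a branch.* The provider of $x$ has value $c\odot u$, where $c\in V$ and $u$ is the value of its continuation in the updated environment. The redex has value $Q(c\odot u)$ and the reduct has value $c\odot Q(u)$. Apply (F2).

*Left conversion of a branch.* In the multiplicative reading, (F2) and (F3) give $Q(c\odot(u+v))\ge c\odot(Q(u)+Q(v))$, as required. ∎

### B.3 Estimating the Measure

We describe $[\![P]\!]$ by a term of height linear in the size of $P$, and then eliminate its local definitions one order at a time.

A *path* of $A$ is a stack with its arguments replaced by the placeholder $@$. A type has finitely many paths. The argument types along a path all have order less than $\mathrm{ord}\,A$. Over typed variables, define *expressions* $E$ and *terms* $U$ of type $A$ by

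$$
\begin{aligned}
E&::=\bot\mid\tau\mid E\odot E\mid E+E\mid x_p(\vec U)\mid\mathsf{let}\ \vec y=\vec U\ \mathsf{in}\ E,\\
U&::=x\mid(\lambda\vec y_p.E_p)_{p\text{ a path of }A}.
\end{aligned}
$$

Expressions denote elements of $V$, and terms denote elements of $[\![A]\!]$, monotonically in their variables. The expression $x_p(\vec U)$ evaluates $x$ at the stack with path $p$ and arguments $\vec U$. A tuple specifies its value path by path. A let with no variables is identified with its body.

Constants and term variables have *height* $0$. A tuple has the maximum height of its components. Every other construct has height one more than the maximum height of its immediate parts, with $\max\emptyset=0$. We write $h(X)$ for the height. An expression or term has *rank at most $r$* if all its let-bound variables have order less than $r$.

**Lemma B.1.** *Let $X$, $\vec U$ and $U$ have rank at most $r$.*

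1. *If the variables $\vec x$ have order at most $r$, the value of $X$ at $\vec x:=\vec U$ is definable with rank at most $r$ and height at most $h(X)+\max_i h(U_i)$.*
2. *For $x$ of any order, the value of $X$ at $x:=x'@U$ is definable with rank at most $r$ and height at most $h(X)+h(U)+1$. For $x:=x'.i$ and $x:=\bot$, the same holds with height at most $h(X)+1$.*

*Proof.* (1) If $U_i$ is a variable, rename $x_i$. Otherwise let $U_i=(\lambda\vec y_p.E_p)_p$. Replace the term $x_i$ by $U_i$. Replace $(x_i)_p(\vec W)$ by $\mathsf{let}\ \vec y_p=\vec W'\ \mathsf{in}\ E_p$, where $\vec W'$ is obtained recursively. The variables $\vec y_p$ have order less than $r$. The height bound follows by induction on $X$.

(2) Replace $x_p(\vec W)$ by $x'_{@p}(U,\vec W')$, by $x'_{ip}(\vec W')$, or by $\bot$, respectively. Replace the term $x$ by the result of doing this to $(\lambda\vec y_p.x_p(\vec y_p))_p$. That tuple has height at most $h(U)+1$ in the first case and at most $1$ in the others. No new let is formed, and the bounds follow by induction on $X$. ∎

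**Lemma B.2.** *An expression or term of rank at most $r+1$ and height at most $h$ has an equivalent of rank at most $r$ and height at most $2^h-1$.*

*Proof.* Transform the immediate parts by induction. Constants, variables and tuples need nothing further. Eliminate a let by Lemma B.1(1), obtaining height at most $2(2^{h-1}-1)$. Every other construct gets height at most $1+(2^{h-1}-1)$. ∎

*Proof of Lemma 4.3.* We first show by induction that $[\![P]\!]$ is defined by a tuple of rank at most $k$ and height at most $4n$.

For a tuple $U$, the value $|U|$ is its component at $\varepsilon$. The value $|e_x|$ is $x_\varepsilon()$, of height $1$, and $e_x$ is the tuple $(\lambda\vec y_p.x_p(\vec y_p))_p$, also of height $1$. The operations $\odot$, $+$ and $\mathrm{pair}$ act on components and add at most $1$ to the height. So does $\mathrm{lam}$: its component at $@p$ abstracts one more variable, and its component at $\varepsilon$ comes from Lemma B.1(2).

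Use Lemma B.1(1) for cuts, and Lemma B.1(2) for the environment updates of using guards. If the premises have heights $h_1,h_2$, with absent premises counted as $0$, the clauses give these bounds.

| Construct | Height at most |
|---|---|
| cut | $h_1+h_2$ |
| providing guard | $h_1+h_2+2$ |
| using guard or forwarder | $h_1+h_2+4$ |
| spawn with $j$ names in its domain | $h_1+j+2$ |

Summing over the derivation gives height at most $4n$.

Now apply Lemma B.2 $k$ times to the component at $\varepsilon$. The result has height $h\le2_k(4n)$ and rank $0$, so it contains no let. In the environment $e_\bot$, each outermost subexpression $x_p(\vec U)$ has value $\bot$.

Thus $M(P)$ is computed by a binary tree of operations $\odot$ and $+$, of height at most $h$, with leaves at most $\tau$. Its value is at most $2^h$ in the additive reading and at most $2^{2^h}$ in the multiplicative reading. ∎

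## C The Translation into Trees

Induction on $P$ gives two facts.

- **(T1)** $T(P,\theta)$ results from $T(P)$ by replacing each leaf $y$ by $\theta(y)$ and each leaf $y^\bullet$ by $\theta(y)^\bullet$. In particular, $T(P,\theta)^\bullet=T(P,\theta^\bullet)$, so marking commutes with contraction of redexes.
- **(T2)** If $\mathrm{sp}(P)=0$, every used name occurs exactly once in $T(P)$, and it is unmarked.

### C.1 Completeness

*Proof of Lemma 5.1.* Congruence and administrative steps preserve $\mathrm{sp}$ by inspection.

For $T$, congruence inside a guard is absorbed by the identification of nodes. The three congruence axioms, (fwd) and the lifts preserve $T(-,\theta)$ directly from its definition. For (merge), use $t^{\bullet\bullet}=t^\bullet$. For (spawn), the left side assigns $T(P,\theta)^\bullet$ to each $x_i$, and the right side assigns $T(P,\theta^\bullet)$. These agree by (T1).

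Congruence acts on a guard only within its immediate subprocesses. So this invariance also shows that the contractum of a redex and its flag $\mathrm{sp}(R)$ do not depend on the chosen representatives.

Consider a communication $K[\nu x.(H\parallel G)]\to K[R]$. For every $\theta$, the tree $T(\nu x.(H\parallel G),\theta)$ is a redex with contractum $T(R,\theta)$. By (T1) and induction on $K$, the tree of the left side reduces to that of the right side by contracting zero or more disjoint copies of such a redex.

If $K$ has a spawn outside all guards, both flags are $1$. Otherwise (T2) shows that there is exactly one copy, and the flag goes from $0$ to $\mathrm{sp}(R)$, as required. ∎

### C.2 Soundness

*Proof of Lemma 5.2.* (1) We use induction on the process. Guards and forwarders are clean. For a spawn, clean its body and apply (merge) if needed.

For a cut, first clean both sides. Move out a spawn on the left by (lift-l), and then a spawn on the right by (lift-r) or (spawn). Merge the two if both exist. Below the resulting spawn, if any, there remain cuts between copies of the left body and the right body, each of which is a net or a forwarder. If the left body is a forwarder, (fwd) removes all these cuts. If the right body is a forwarder, there is at most one cut, and (fwd) removes it. Otherwise we already have a net.

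(2) Every net is congruent to a *standard form*

$$\nu x_1.(N_1\parallel\cdots\nu x_m.(N_m\parallel G)\cdots),$$

where the $x_i$ are distinct names used by the guard $G$, and the $N_i$ are standard forms.

To see this, use induction on the number of cuts. Given $\nu x.(P\parallel Q)$, standardize $Q$. Move the cut on $x$ inwards by (assoc-l) until it meets the unique component using $x$. If that component is $G$, standardize $P$. If it is $N_i$, apply (assoc-r) and standardize $\nu x.(P\parallel N_i)$.

The tree of a standard form has root $G$, child $T(N_i)$ at $x_i$, and the leaf $y$ at each other used name $y$. The components can be permuted by (assoc-l), and the $x_i$ are bound. By induction on trees, nets with the same provided name and the same tree are therefore congruent. A forwarder is determined by its provided name and its tree, which is a leaf. This settles the case of flag $0$.

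Now let $\rho[\sigma].N$ and $\rho[\sigma'].N'$ have the same tree. By (T2), both $\mathrm{dom}\,\sigma$ and $\mathrm{dom}\,\sigma'$ consist of the used names that do not occur unmarked. For each such $y$, both $\sigma(y)$ and $\sigma'(y)$ are in bijection with the occurrences of $y^\bullet$. Renaming bound names along these bijections gives $\sigma=\sigma'$ and $T(N)=T(N')$. The previous case applies.

(3) Put the net of $P$ in standard form. The chosen redex corresponds to a subnet with root $G$ and subject $x$, whose component providing $x$ has root $H$. Use (assoc-l) to make the cut on $x$ the innermost cut around $G$. Use (assoc-r) to move the cuts around $H$ outside it.

This gives $P\equiv K[\nu x.(H\parallel G)]\to K[R]$. The only spawn of $K$ outside guards, if there is one, is outermost. By (T1) and (T2), the step therefore contracts exactly the chosen occurrence. The new flag is $\mathrm{sp}(P)\vee\mathrm{sp}(R)$. ∎

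### C.3 Confluence of States

*Proof of Lemma 5.3.* Define parallel reduction $t\Rightarrow^bt'$, for $b\in\{0,1\}$, by three rules.

- A leaf reduces to itself with $b=0$.
- If $\theta(y)\Rightarrow^{b_y}\theta'(y)$ for all $y$, then $\langle G;\theta\rangle\Rightarrow^b\langle G;\theta'\rangle$ with $b=\bigvee_yb_y$.
- If $t$ is a redex with data $(R,\eta)$ and $\eta(y)\Rightarrow^{b_y}\eta'(y)$ for all $y$, then $t\Rightarrow^bT(R,\eta')$ with $b=\mathrm{sp}(R)\vee\bigvee_yb_y$.

Marking preserves $\Rightarrow^b$. So (T1) and (T2) give a substitution property: if $\eta(y)\Rightarrow^{b_y}\eta'(y)$ for all $y$, then $T(R,\eta)\Rightarrow^bT(R,\eta')$ for some $b\le\bigvee_yb_y$, with equality when $\mathrm{sp}(R)=0$.

Define the complete development $t^\circ$ as follows. It fixes leaves, sends a redex with data $(R,\eta)$ to $T(R,\eta^\circ)$, and acts on the children of any other node. Let $\ell(t)$ be the disjunction of $\mathrm{sp}(R)$ over all redexes of $t$. We claim:

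$$\text{if }t\Rightarrow^bt',\text{ then }t'\Rightarrow^{b'}t^\circ\text{ for some }b'\text{ with }b\vee b'=\ell(t).$$

We use induction on $t$. If the root is not a redex, apply the hypothesis to its children. Suppose it is a redex with data $(R,\eta)$. The child at its subject has a providing guard, so that child is not a redex. Hence $\ell(t)=\mathrm{sp}(R)\vee\bigvee_y\ell(\eta(y))$. There are two cases.

- If the root was not contracted, then $t'$ is a redex with data $(R,\eta')$, where each $\eta(y)$ reduces in parallel to $\eta'(y)$. Apply the hypothesis and the third rule.
- If it was contracted, then $t'=T(R,\eta')$. The hypothesis and the substitution property give $t'\Rightarrow^{b'}T(R,\eta^\circ)$. If $\mathrm{sp}(R)=1$, then $b=\ell(t)=1$. If $\mathrm{sp}(R)=0$, the equality case of the substitution property gives $b\vee b'=\ell(t)$.

On states, put $(a,t)\Rightarrow(a\vee b,t')$ when $t\Rightarrow^bt'$. By the claim, every $\Rightarrow$-reduct of $(a,t)$ reduces in one parallel step to $(a\vee\ell(t),t^\circ)$. So $\Rightarrow$ has the diamond property.

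Every single step is a parallel step. Conversely, every parallel step is a sequence of single steps, performed innermost first. The two relations thus have the same reflexive transitive closure, and reduction of states is confluent. ∎
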